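\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\DW{\Delta_{\tilde W}}
\def\DHi{\Delta_{\tilde H}}
\def\ms{$\overline{\rm MS}$}
\def\av#1{\langle #1\rangle}
\def\re{{\rm Re}\,}

\begin{document}
\begin{center}
Claude. Autonomous unpublished manuscript\\[.4in]
{\large\bf Three-Loop Corrections to the Chargino--Neutralino\\[2pt]
Mass Difference in the Wino and Higgsino Limits}
\end{center}

\begin{abstract}
The mass difference between the charged and neutral states of a heavy wino or
Higgsino is known at two loops. We calculate two complete, gauge invariant
classes of three-loop corrections: all terms of order $\alpha^2\alpha_s$, and
all terms of order $\alpha^3$ with two closed quark or lepton loops. For any
chargino mass they reduce to one-dimensional integrals. For a heavy chargino
the $\alpha^2\alpha_s$ term is a convergent series in $M_Z/m_t$, and we
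determine every coefficient exactly. With an \ms\ top quark mass the two
classes shift the wino splitting by $-0.16$ MeV and the Higgsino splitting by
$+0.22$ MeV. The dependence of the wino splitting on the definition of the top
mass, which dominates the error of the two-loop prediction, falls from 0.33 MeV
to 0.04 MeV. The results extend to any isospin and hypercharge.
\end{abstract}

\section{Introduction}

The chargino and neutralino masses of the minimal supersymmetric model receive
one-loop corrections of several percent. Pierce and Papadopoulos calculated
the quark/squark and lepton/slepton loops \cite{PP} and then the full one-loop
correction \cite{oneloop}. The two-loop strong and leading Yukawa corrections
are also known \cite{twoloop}. Much higher accuracy is needed when the lightest
states form a nearly pure wino or Higgsino multiplet of mass $M$ and the other
superpartners are decoupled. The chargino and neutralino are then degenerate at
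tree level, and gauge boson loops split them \cite{split}. For $M\gg M_Z$ the
one-loop splittings are
\begin{equation}
\DW=\frac{\alpha M_Z}{2}\Big(1-\frac{1-c}{s^2}\Big)\simeq167\ {\rm MeV},
\qquad
\DHi=\frac{\alpha M_Z}{2}\simeq356\ {\rm MeV},
\label{one}
\end{equation}
where $c=M_W/M_Z$ and $s^2=1-c^2$. They fix the chargino lifetime, and with it
the reach of searches for disappearing tracks \cite{ATLAS}.

Yamada obtained the two-loop correction to Eq.~(\ref{one}) for a general
multiplet \cite{Yamada}. Ibe, Matsumoto and Sato found the two-loop wino
splitting at finite $M$ \cite{IMS}, and McKay and Scott confirmed it and
treated the quintuplet \cite{MS}. The theoretical error assigned in
Ref.~\cite{IMS} is 0.3--0.4 MeV. It is carried into the next-to-leading order
prediction of the lifetime \cite{INS}. We know of no earlier calculation at
three loops.

A simple estimate shows where this error comes from. At fixed $M_W$ and $M_Z$
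the top quark shifts the $s^2$ in Eq.~(\ref{one}) by $c^2\Delta\rho$, so that
\begin{equation}
\delta\DW\simeq\frac{\alpha M_Z}{2}\,\frac{c^2(1-c)}{s^4}\,\Delta\rho
\simeq 6\ {\rm MeV},\qquad
\Delta\rho=\frac{3\alpha\,m_t^2}{16\pi s^2M_W^2}.
\label{est}
\end{equation}
A two-loop calculation does not say whether $m_t$ is the pole mass or the
running mass, and their squares differ by more than 10\%. Hence we expect QCD
corrections of a few tenths of an MeV. The known QCD correction to $\Delta\rho$
is not enough to find them. The splitting also contains odd powers of $m_t$,
which come from loop momenta of order $m_t$, and the linear term is larger than
the quadratic one. We need the gauge boson self-energies at all momenta.

In this paper we calculate the full correction of order $\alpha^2\alpha_s$. We
also calculate the three-loop terms with two closed quark or lepton loops,
which are enhanced by the number of flavors and include the terms in
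$(\Delta\rho)^2$. We do not calculate the purely electroweak three-loop terms
with fewer than two such loops.

Several of our tools are standard. We sum fermion loops in the manner of
Kennedy and Lynn \cite{KL}, and we insert the dressed propagator in the pole
mass as is done for heavy quarks \cite{HQ}. Dispersion relations for the
electroweak self-energies, and their $O(\alpha_s)$ spectral functions, are
given in Refs.~\cite{disp,DG,CS}. Chen and Freitas studied the class with the
most fermion loops for electroweak precision observables \cite{CF}.

Section 2 contains the derivation and its checks. Section 3 gives the results,
and section 4 our conclusions.

\section{Formalism for the three-loop corrections}

We add to the standard model a fermion multiplet $\chi$ with isospin $J$,
hypercharge $Y$ and charges $Q=T_3+Y$. It has only gauge interactions. All
quarks and leptons except the top quark are massless. As in Ref.~\cite{Yamada},
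the inputs are the physical masses $M_W$ and $M_Z$ and the \ms\ coupling
$\alpha=e^2/4\pi$ at the scale $M_Z$. We take the top quark and $\chi$ to be
decoupled from $\alpha$. In this section $m_t$ is the pole mass, we use units
with $M_Z=1$, and we write
$$\kappa=\frac{\alpha}{3\pi},\qquad a=\frac{\alpha_s}{\pi},\qquad
\xi=\frac{M_Z}{m_t}.$$

\subsection*{Reduction to one integral}

Take a three-loop diagram in either class, and shrink each quark or lepton loop
to a point, together with its gluon if it has one. (A single gluon cannot join
two quark loops, because the color trace vanishes.) One loop remains, and it
must contain the $\chi$ line. The diagram is therefore the one-loop gauge boson
diagram with self-energy insertions on the boson line, and possibly with Higgs
tadpoles. The tadpoles only shift the vacuum expectation value, and they drop
out when we use physical $W$, $Z$ and top masses. Products of lower order
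$\chi$ self-energies in the pole mass have two loops through the $\chi$ line,
so they belong to neither class.

Mixing with the Goldstone bosons affects only the $k_\mu k_\nu$ part of the
boson propagator. On the $\chi$ mass shell this part gives an integrand odd in
$k$, and vanishes. Thus only the transverse current correlators enter, and both
classes are independent of the gauge.

A vector boson with mass $\lambda$ and coupling $g$ gives the familiar one-loop
shift \cite{split}
$$\delta M(\lambda)-\delta M(0)=-\frac{g^2M}{8\pi^2}\int_0^1dy\,(1+y)
\ln\Big[1+\frac{\lambda^2(1-y)}{M^2y^2}\Big].$$
We integrate by parts and define
\begin{equation}
k=\frac{My}{\sqrt{1-y}},\qquad \Omega(k)=\Big(1+\frac y2\Big)\sqrt{1-y}.
\label{Omega}
\end{equation}
The shift becomes
$(g^2/4\pi^2)\int_0^\infty dk\,\Omega\,k^2[(k^2+\lambda^2)^{-1}-k^{-2}]$.
Since this holds for every $\lambda$, the function $\Omega k^2/4\pi^2$ is the
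weight with which any propagator enters at Euclidean momentum $k$.

We next dress the propagators. Let $\Pi_X(t)$, with $t=-k^2$ and
$X=11,33,3Q,QQ$, be the transverse correlators of the isospin and
electromagnetic currents. We define
\begin{equation}
{\rm Im}\,\Pi_X(\lambda^2)=\frac{\lambda^2R_X}{12\pi},\quad
F_X(t)=\int_0^{\Lambda^2}\!\frac{d\lambda^2\,R_X}{\lambda^2-t-i0},\quad
\rho=\int_0^\infty\! d\lambda^2\,(R_{33}-R_{11}).
\end{equation}
For $\Lambda\to\infty$, $12\pi^2\Pi_X$ equals $tF_X$ up to a polynomial of
first degree. Three facts constrain these polynomials. Current conservation
gives $\Pi_{3Q}(0)=\Pi_{QQ}(0)=0$. The difference $\Pi_{33}-\Pi_{3Q}$ has
isospin one, so it needs two powers of the Higgs expectation value and grows
only logarithmically. The difference $\Pi_{33}-\Pi_{11}$ has isospin two, so it
needs four powers and falls as $1/t$ up to logarithms. It therefore obeys an
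unsubtracted dispersion relation, and equals $\rho/12\pi^2$ at $t=0$.

Three constants remain free. We absorb them in the bare parameters
$\epsilon=e^2/e_0^2$, $\sigma=e^2/g_0^2$ and $u=e^2v_0^2/4$. For the neutral
fields which couple to $T_3$ and $Q$, the inverse propagator is then $1/e^2$
times
\begin{equation}
\begin{pmatrix}u+k^2(\sigma+\kappa F_{33})&k^2S\\k^2S&k^2E\end{pmatrix},
\qquad S=\sigma+\kappa F_{3Q},\quad E=\epsilon+\kappa F_{QQ}.
\end{equation}
The $W$ and $Z$ propagators are $e^2/G_W$ and $e^2/G_Z$, with
\begin{equation}
G_W=u+\kappa\rho+k^2(\sigma+\kappa F_{11}),\qquad
G_Z=u+k^2\big(\sigma+\kappa F_{33}-S^2/E\big).
\label{G}
\end{equation}
Inverting the matrix, we find up to a constant common to the multiplet
\begin{equation}
\delta M=\frac\alpha\pi\int_0^\infty\! dk\,\Omega
\Big\{\frac{k^2[J(J+1)-T_3^2]}{G_W}+\frac{Q^2}{E}
+\frac{k^2(T_3-QS/E)^2}{G_Z}\Big\}.
\label{master}
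\end{equation}
It follows that for every multiplet
\begin{equation}
M(T_3)={\rm const}+T_3^2\,\DW+2YT_3\,\DHi,\qquad
\Delta_{\tilde W,\tilde H}=\frac{\alpha M_Z}\pi\int_0^\infty\! dk\,\Omega\,I_{W,H},
\label{general}
\end{equation}
where
\begin{equation}
I_W=\frac1E+\frac{k^2(1-S/E)^2}{G_Z}-\frac{k^2}{G_W},\qquad
I_H=\frac1E-\frac{k^2\,S(E-S)}{E^2\,G_Z}.
\label{I}
\end{equation}
For $\kappa=0$ and $\Omega=1$ we recover Eq.~(\ref{one}).

At each order in $\kappa$, and up to logarithms, $I_W$ falls as $k^{-4}$ and
$I_H$ as $k^{-2}$. Also $\Omega^2=1-\frac34y^2-\frac14y^3$, so that
$0\le1-\Omega\le\min(1,k^2/M^2)$. Hence both integrals converge and we may set
$\Omega=1$ for large $M$. The error is of order $1/M^2$ for the wino, and of
order $1/M$ times logarithms for the Higgsino.

It remains to fix the three constants. Our definition of $\alpha$ gives
\begin{equation}
\epsilon=1-\kappa\int_0^{\Lambda^2}\frac{d\lambda^2}{\lambda^2}R_{QQ}.
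\label{eps}
\end{equation}
For a massless fermion this integral stands for its \ms\ value
$N_cQ_f^2[(1+a)\ln\Lambda^2-\frac53-a\eta]$, where
$\eta=\frac{55}{12}-4\zeta_3$ \cite{DG}. For leptons $a=0$. The other two
conditions are
\begin{equation}
\re G_W(t=c^2)=0,\qquad \re G_Z(t=1)=0.
\label{os}
\end{equation}
At order $\kappa^2$ we must say which masses these are. Each $G$ is a real
constant times $1-t\varphi(t)$, so its complex pole satisfies
$1/t_p=\varphi(t_p)$. All open decay channels are massless, so at first order
${\rm Im}\,\varphi$ is constant near the pole and $\varphi'$ is real. At the
same order $t_p-M_V^2$ is imaginary. Thus Eq.~(\ref{os}) is equivalent, through
order $\kappa^2$, to $\re(1/t_p)=1/M_V^2$. With
$t_p=\bar M^2-i\bar M\bar\Gamma$ this reads $M_V^2=\bar M^2+\bar\Gamma^2$,
which is the running-width mass quoted by the experiments.

\subsection*{Terms with one quark or lepton loop}

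The terms linear in $\kappa$ contain the orders $\alpha^2$ and
$\alpha^2\alpha_s$. Define $T_Z=T_3-s^2Q$ and
$$R_{ZQ}=R_{3Q}-s^2R_{QQ},\qquad R_{ZZ}=R_{33}-2s^2R_{3Q}+s^4R_{QQ},$$
and similarly for the $F$'s. There are two contributions. First,
Eq.~(\ref{one}) is to be evaluated with the bare values $\alpha/\epsilon$ and
$\sigma/\epsilon=s^2+\delta s^2$, at fixed $c$. Eq.~(\ref{os}) gives
\begin{equation}
\delta s^2=\frac{\kappa}{s^2}\big[\rho+\re F_{ZZ}(1)-c^2\re F_{11}(c^2)\big].
\label{ds}
\end{equation}
Second, the self-energies, subtracted on shell, add to the braces in
Eq.~(\ref{master}) the term
\begin{align*}
-\kappa\int\frac{d\lambda^2\,k^2}{k^2+\lambda^2}\Big[&
\frac{[J(J+1)-T_3^2]\,\lambda^2R_{11}}{s^4(\lambda^2-c^2)(k^2+c^2)}
+\frac{T_Z^2\,\lambda^2R_{ZZ}}{s^4c^4(\lambda^2-1)(k^2+1)}\\
&+\frac{2QT_ZR_{ZQ}}{s^2c^2(k^2+1)}+\frac{Q^2R_{QQ}}{k^2}\Big].
\end{align*}
Principal values are understood. We now set $\Omega=1$ and use
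$$\int_0^\infty\frac{k^2\,dk}{(k^2+\lambda^2)(k^2+w^2)}
=\frac{\pi}{2(\lambda+w)}.$$
The sum of the two contributions is
\begin{equation}
\delta\DW=\frac{\alpha^2M_Z}{6\pi s^4}\,{\cal W},\qquad
\delta\DHi=\frac{\alpha^2M_Z}{6\pi s^2c^2}\,{\cal H},
\label{norm}
\end{equation}
with
\begin{align}
{\cal W}=\int d\lambda^2\Big\{&\frac{R_{33}-R_{11}}{1+c}+R_{11}K_c-R_{ZZ}K_1
-\frac{2s^2R_{ZQ}}{\lambda+1}\nonumber\\
&+s^2R_{QQ}\Big[\frac{c(1-c)}{\lambda^2}-\frac{s^2}\lambda\Big]\Big\},
\label{W}\\
{\cal H}=\int d\lambda^2\Big\{&\frac{\lambda^2R_{ZZ}}{(\lambda+1)(\lambda^2-1)}
-\frac{(1-2s^2)R_{ZQ}}{\lambda+1}
+s^2c^2R_{QQ}\Big[\frac1{\lambda^2}-\frac1\lambda\Big]\Big\},
\label{H}
\end{align}
where
$$K_w=\frac1{\lambda^2-w^2}\Big[\frac{\lambda^2}{\lambda+w}
-\frac{w^2}{1+c}\Big].$$

For a complete doublet $R_{11}$, $R_{33}$ and $R_{3Q}$ have the same limit
$N_c(1+a)/4$ at large $\lambda$. The linear and logarithmic divergences then
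cancel in Eqs.~(\ref{W}) and (\ref{H}), for any $R_{QQ}$. We may therefore drop
powers of $\Lambda$ term by term and set $\Lambda=1$ in the logarithms. For
massless channels the $R$'s are constant, and the integrals are elementary:
\begin{align}
{\cal W}&=R_{11}\Big[c+\Big(c+\frac{c^2}{1+c}\Big)\ln c^2\Big]-R_{ZZ}
-s^2c(1-c)\sum_fN_cQ_f^2\big(\tfrac53+a\eta\big),\nonumber\\
{\cal H}&=R_{ZZ}-s^2c^2\sum_fN_cQ_f^2\big(\tfrac53+a\eta\big).
\label{massless}
\end{align}

For the third generation quarks we have
\begin{align*}
R_{11}&=\tfrac34r_W,&
R_{33}&=\tfrac3{16}(r_V+r_A)+\tfrac38(1+a),\\
R_{3Q}&=\tfrac12r_V+\tfrac14(1+a),&
R_{QQ}&=\tfrac43r_V+\tfrac13(1+a).
\end{align*}
The terms in $1+a$ are the $b\bar b$ channel, to which Eq.~(\ref{massless})
applies. The functions $r_W$, $r_V$ and $r_A$ depend on $x=m_t^2/\lambda^2$.
The first is nonzero for $x<1$. It is given in Eq.~(9) of Ref.~\cite{CS}, which
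we rewrite as
\begin{align}
r_W={}&1-\tfrac32x+\tfrac12x^3+a\Big\{1-\tfrac52x+\tfrac23x^2+\tfrac56x^3
-\tfrac13(5x+4x^2-5x^3)\ln x\nonumber\\
&-\tfrac13(4-3x-6x^2+5x^3)\ln(1-x)+\tfrac23(2-3x+x^3)\Psi\Big\},
\label{rW}
\end{align}
with $\Psi=2{\rm Li}_2(x)+\ln x\ln(1-x)$. The other two are nonzero for
$x<\frac14$, where \cite{disp,DG}
\begin{align}
r_V&=(1+2x)\beta+\tfrac43a\big\{(1+2x)\Xi+(3-2x-7x^2)L
+\tfrac34(1+6x)\beta\big\},\nonumber\\
r_A&=(1-4x)\beta+\tfrac43a\big\{(1-4x)\Xi+(3-11x+5x^2+6x^3)L
+(\tfrac34-9x+3x^2)\beta\big\}.
\label{rVA}
\end{align}
Here $\beta=\sqrt{1-4x}$, $p=(1-\beta)/(1+\beta)$, $L=-\ln p$, and
\begin{gather*}
\Xi=2(1-2x)\Phi+\beta\Theta,\qquad \Theta=3\ln x-4\ln\beta,\\
\Phi=4{\rm Li}_2(p)+2{\rm Li}_2(-p)+\ln p\,[2\ln(1-p)+\ln(1+p)].
\end{gather*}

The top thresholds lie above the poles of the kernels, so we can expand the
kernels in $1/\lambda$. Write $\av f_N=\int dx\,x^{N-1}f$, taken from zero to
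threshold and continued analytically in $N$. Let $R^{[n]}$ be the top part of
$R$ with each $r$ replaced by $\av r_{n/2-1}$. For $n=2$ the pole $(1+a)/N$ is
to be replaced by the cutoff logarithm $(1+a)\ln\xi^2$. Then
\begin{align}
{\cal W}_t={}&\frac\rho{1+c}-\frac{s^4}{\xi}R^{[1]}_{QQ}
+s^2c(1-c)R^{[2]}_{QQ}\nonumber\\
&+\sum_{n\ge1}\xi^{n-2}\Big\{c^{n-1}(d_n-ce_n)R^{[n]}_{11}
-(d_n-e_n)R^{[n]}_{ZZ}+2(-1)^ns^2R^{[n]}_{ZQ}\Big\},\nonumber\\
{\cal H}_t={}&s^2c^2\Big(R^{[2]}_{QQ}-\frac1\xi R^{[1]}_{QQ}\Big)
+\sum_{n\ge1}\xi^{n-2}\Big\{d_nR^{[n]}_{ZZ}
+(-1)^n(1-2s^2)R^{[n]}_{ZQ}\Big\}.
\label{series}
\end{align}
Here $d_n=(-1)^{n-1}\lceil n/2\rceil$, while $e_n=1/(1+c)$ for even $n$ and
$e_n=0$ for odd $n$. The $r$'s are bounded, so the terms are bounded by a
constant times $n(M_W/m_t)^n$. The series converge absolutely.

The odd powers of $m_t$ require half-integer moments, which are not among the
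Taylor coefficients of the self-energies. We obtain all the moments together.
A factor $x$ shifts $N$ by one, so only a few basic moments are needed. For
$r_W$ they are
\begin{equation}
\av1_N=\frac1N,\quad \av{\ln x}_N=-\frac1{N^2},\quad
\av{\ln(1-x)}_N=-\ell_N,\quad
\av\Psi_N=\frac{\frac{\pi^2}3-\ell_N-\psi'(N+1)}N,
\label{momW}
\end{equation}
where $\ell_N=[\psi(N+1)+\gamma_E]/N$. The last follows by parts from
$\Psi(1)=\pi^2/3$ and $\Psi'=-\ln(1-x)/x-\ln x/(1-x)$.

For $r_V$ and $r_A$ we start from
$\av{\beta^\nu}_N=4^{-N}B(N,1+\nu/2)$ and its derivatives with respect to $N$
and $\nu$. These give $\av{1/\beta}_N=b_N$ and $\av{\Theta/\beta}_N=b_Ng_N$,
where
$$b_N=\frac{\Gamma(N)^2}{2\Gamma(2N)},\qquad
g_N=3\psi(N)-\psi(N+\tfrac12)-2\psi(\tfrac12)-6\ln2 .$$
The functions $L$ and $\Phi$ equal $0$ and $\pi^2/2$ at threshold, and they
satisfy
$$x\frac{dL}{dx}=-\frac1\beta,\qquad
x\frac{d\Phi}{dx}=\frac\Theta{2\beta}+\frac L2+\frac L{\beta^2}.$$
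The beta function and an integration by parts then give
\begin{align}
\av\beta_N&=\frac{b_N}{2N+1},&
\av{\beta\Theta}_N&=\frac{b_N}{2N+1}\Big(g_N-4-\frac2{2N+1}\Big),\nonumber\\
\av L_N&=\frac{b_N}N,&
\av\Phi_N&=\frac1N\Big[h_N-\frac{b_N}2\Big(g_N+\frac1N\Big)\Big],
\label{momV}
\end{align}
where $h_N=4^{-N}\pi^2/2-\av{L/\beta^2}_N$. Because $\beta^2=1-4x$, this last
quantity obeys a recursion,
\begin{equation}
h_{N+1}=\tfrac14\big(h_N+b_N/N\big),\qquad h_{1/2}=-\pi^2/4,\qquad h_1=0.
\label{rec}
\end{equation}
The starting values follow from
$\av{L/\beta^2}_{1/2}=\int_0^\infty2\theta\,d\theta/\sinh\theta=\pi^2/2$ and
$\av{L/\beta^2}_1=\frac12\int_0^1L\,d\beta/\beta=\pi^2/8$. To expand about
$N=0$ we also need
$$\frac{dh_N}{dN}\Big|_{N=1}
=\frac12\int_0^1\frac{d\beta}\beta\big[\ln^2(1-\beta)-\ln^2(1+\beta)\big]
=\frac78\zeta_3 .$$

Eqs.~(\ref{momW})--(\ref{rec}) determine every coefficient of
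Eq.~(\ref{series}). For $n=1$ we find
\begin{align}
\av{r_W}_{-1/2}&=-\tfrac{24}5
+a\big(\tfrac{16}{15}\pi^2+\tfrac{416}{75}\ln2-\tfrac{96}{25}\big),\nonumber\\
\av{r_V}_{-1/2}&=-\tfrac32\pi
+\tfrac43\pi a\big(\tfrac{13}3\pi+\tfrac{32}3\ln2-\tfrac{158}9\big),
\label{half}\\
\av{r_A}_{-1/2}&=-3\pi
+\tfrac43\pi a\big(\tfrac{28}3\pi-\tfrac{64}3\ln2-\tfrac{391}{45}\big).
\nonumber
\end{align}
For $n=2$ the finite parts for $W$, $V$ and $A$ are
$$-\tfrac43+a\big(4\zeta_3-\tfrac49\zeta_2-\tfrac{25}{18}\big),\qquad
-\tfrac53+a\big(4\zeta_3-\tfrac56\big),\qquad
-\tfrac83+a\big(4\zeta_3-\tfrac{49}{18}\big).$$
Table 1 lists the first eight moments.

\begin{table}[t]
\centering
\begin{tabular}{c|rr|rr|rr}
&\multicolumn{2}{c|}{$r_W$}&\multicolumn{2}{c|}{$r_V$}&\multicolumn{2}{c}{$r_A$}\\
$n$&$a^0$&$a^1$&$a^0$&$a^1$&$a^0$&$a^1$\\ \hline
1&$-4.80000$&10.53223&$-4.71239$&14.45795&$-9.42478$&24.48559\\
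2&$-1.33333$&2.68826&$-1.66667$&3.97489&$-2.66667$&2.08601\\
3&1.14286&2.91579&0.88357&2.93402&0.58905&1.70697\\
4&0.37500&1.34330&0.20000&1.01235&0.10000&0.42531\\
5&0.17778&0.77414&0.06136&0.39910&0.02454&0.13104\\
6&0.10000&0.49710&0.02143&0.16630&0.00714&0.04474\\
7&0.06234&0.34178&0.00805&0.07157&0.00230&0.01628\\
8&0.04167&0.24663&0.00317&0.03148&0.00079&0.00620
\end{tabular}
\caption{The moments $\av r_{n/2-1}$. For $n=2$ the finite part is shown.}
\end{table}

There are several checks on these formulas. At $N=-1$ the finite parts for $W$,
$V$ and $A$ are
$$-\tfrac34+a\big(\tfrac{23}4-2\zeta_2-6\zeta_3\big),\qquad -6,\qquad
6+a(21-12\zeta_2-24\zeta_3).$$
In the combination $\frac3{16}(r_V+r_A)-\frac34r_W$ the poles and $\zeta_3$
cancel, leaving
\begin{equation}
\rho=\frac9{16\,\xi^2}\Big[1-\frac23\Big(1+\frac{\pi^2}3\Big)a\Big].
\label{rho}
\end{equation}
This is the known QCD correction to $\Delta\rho$ \cite{DV}, and it tests all
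three spectral functions as well as the subtractions. The entries for $r_W$
with $n=4,6,8$ agree with the Taylor coefficients in Eq.~(34) of
Ref.~\cite{CS}. (The vector moment in Eq.~(\ref{half}) also occurs in QED, in
the term of the muon anomaly linear in $m_e/m_\mu$ \cite{Laporta}.) Finally,
for $a=0$ and $m_t=171$ GeV, with the other inputs of section 3, we find
fermionic two-loop corrections of $-1.49$ MeV for the wino and $-1.24$ MeV for
the Higgsino. The massless doublets contribute $-3.32$ MeV to the former.
Yamada's values are $-1.5$, $-1.2$ and $-3.3$ MeV \cite{Yamada}.

\subsection*{Terms with two quark or lepton loops}

These are the terms of order $\kappa^2$ in Eq.~(\ref{I}), at $a=0$. All the
functions are now elementary. With $\Lambda=1$, a massless channel contributes
$-R_X\ln k^2$ to $F_X$. With $q=\xi^2k^2$, the dispersion integrals of $r_V$,
$r_A$ and $r_W$ are
\begin{align}
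F_V&=\ln\xi^2-2-(1-2/q)B,\qquad F_A=\ln\xi^2-2-(1+4/q)B,\nonumber\\
F_W&=\ln\xi^2+\frac1{4q}-\frac1{2q^2}
-\Big(1+\frac3{2q}-\frac1{2q^3}\Big)\ln(1+q),
\label{F}
\end{align}
where $B=2\sqrt{1+4/q}\;{\rm arsinh}(\sqrt q/2)-2$. We write
$$\epsilon=1+\kappa\epsilon_1,\qquad
\sigma=s^2+\kappa\sigma_1+\kappa^2\sigma_2,\qquad
u=s^2c^2+\kappa u_1+\kappa^2u_2 .$$
Eq.~(\ref{eps}) gives $\epsilon_1$. Solving Eq.~(\ref{os}) order by order, we
find
\begin{align}
\sigma_1&=s^2\epsilon_1+\delta s^2/\kappa,&
u_1&=c^2\big[\sigma_1+\re F_{11}(c^2)\big]-\rho,\nonumber\\
\sigma_2&=-\frac1{s^2}\re\Big\{\big[\delta s^2/\kappa+F_{ZQ}(1)\big]^2\Big\},&
u_2&=c^2\sigma_2,
\label{second}
\end{align}
with $\delta s^2$ from Eq.~(\ref{ds}). We insert these in Eq.~(\ref{I}) and
expand, $I=I^{(0)}+\kappa I^{(1)}+\kappa^2I^{(2)}+\cdots$. The three-loop
correction is
\begin{equation}
\delta\Delta_{\tilde W,\tilde H}=\frac{\alpha M_Z}\pi\,\kappa^2
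\int_0^\infty dk\,\Omega\,I^{(2)}_{W,H}.
\label{nf2}
\end{equation}

\section{Results}

We use the inputs of Ref.~\cite{IMS}: $\alpha^{-1}=127.944$, $M_W=80.385$ GeV,
$M_Z=91.1876$ GeV, and a QCD \ms\ top mass $\bar m_t(\bar m_t)=163.3$ GeV. We
take $\alpha_s=0.108$ for the $(t,b)$ doublet and $\alpha_s=0.118$ for the
lighter quarks. The prefactors in Eq.~(\ref{norm}) are then 5.948 MeV and 1.706
MeV. The numbers below are evaluations by hand of the formulas in section 2.
They refer to $M\to\infty$ unless we say otherwise.

For the $(t,b)$ doublet we add the $b\bar b$ channel to Eq.~(\ref{series}) and
write ${\cal W}={\cal W}_0+a{\cal W}_1$ and ${\cal H}={\cal H}_0+a{\cal H}_1$.
The two-loop functions are
\begin{align}
{\cal W}_0={}&\frac{0.29896}{\xi^2}-\frac{0.94928}\xi-0.51507\ln\xi^2
-0.0454+0.9769\,\xi-0.3944\,\xi^2\nonumber\\
&+0.2165\,\xi^3-0.129\,\xi^4+0.084\,\xi^5-0.056\,\xi^6+0.039\,\xi^7
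-0.028\,\xi^8+\cdots,\nonumber\\
{\cal H}_0={}&-\frac{0.29452}\xi+\frac18\ln\xi^2+0.1630+0.1761\,\xi
-0.0274\,\xi^2+0.0126\,\xi^3\nonumber\\
&-0.004\,\xi^4+0.002\,\xi^5-\cdots,
\end{align}
and the three-loop functions are
\begin{align}
{\cal W}_1={}&-\frac{0.85499}{\xi^2}+\frac{0.59726}\xi-0.51507\ln\xi^2
-1.6189+2.3124\,\xi-1.3312\,\xi^2\nonumber\\
&+0.9051\,\xi^3-0.626\,\xi^4+0.454\,\xi^5-0.329\,\xi^6+0.25\,\xi^7
-0.18\,\xi^8+\cdots,\nonumber\\
{\cal H}_1={}&\frac{0.07294}\xi+\frac18\ln\xi^2+1.1441+0.4914\,\xi
-0.1082\,\xi^2+0.0658\,\xi^3\nonumber\\
&-0.022\,\xi^4+0.013\,\xi^5-\cdots.
\label{three}
\end{align}
The coefficients of the terms linear in $m_t$ do not depend on the weak mixing
angle. In ${\cal W}_1$ and ${\cal H}_1$ they are
$$-\frac{157\pi^2}{60}+\frac{1181\pi}{180}
+\Big(\frac{8\pi}3+\frac{104}{25}\Big)\ln2-\frac{72}{25}
\qquad{\rm and}\qquad
\frac{19\pi^2}{36}+\frac{2777\pi}{540}-\frac{88\pi}9\ln2 .$$

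To use the running mass $\bar m_t(\mu)$ we set $\xi=M_Z/\bar m_t(\mu)$ and
replace
\begin{equation}
{\cal W}_1\ \to\ {\cal W}_1-\Big(\frac43+\ln\frac{\mu^2}{\bar m_t^2}\Big)\,
\xi\frac{d{\cal W}_0}{d\xi},
\label{msbar}
\end{equation}
and likewise for ${\cal H}_1$. At $\mu=\bar m_t$ this changes ${\cal W}_1$ from
$-1.701$ to $-0.541$, and ${\cal H}_1$ from $1.380$ to $0.227$. The $u,d,s,c$
quarks follow from Eq.~(\ref{massless}). The complete corrections of order
$\alpha^2\alpha_s$ are
\begin{align}
\delta\DW&=\Big[-3.22\,\frac{\alpha_s(m_t)}\pi
-0.87\,\frac{\alpha_s(M_Z)}\pi\Big]\ {\rm MeV}=-0.143\ {\rm MeV},\nonumber\\
\delta\DHi&=\Big[+0.39\,\frac{\alpha_s(m_t)}\pi
+1.92\,\frac{\alpha_s(M_Z)}\pi\Big]\ {\rm MeV}=+0.086\ {\rm MeV}.
\label{main}
\end{align}
The QCD correction to $\Delta\rho$ alone would give $-0.04$ MeV for the wino
and zero for the Higgsino.

At two loops the running of the top mass gives $d\DW/d\ln\mu=-0.36$ MeV. This
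reproduces the error quoted in Ref.~\cite{IMS}. The logarithm in
Eq.~(\ref{msbar}) cancels this derivative at order $\alpha_s$. To see what is
left, we compare in Table 2 the results for the running mass and for the
corresponding pole mass of 173.2 GeV. The difference falls by a factor of eight
for the wino and four for the Higgsino.

\begin{table}[ht]
\centering
\begin{tabular}{l|cc|cc}
&\multicolumn{2}{c|}{wino}&\multicolumn{2}{c}{Higgsino}\\
&$\alpha^2$&$\alpha^2+\alpha^2\alpha_s$&$\alpha^2$&$\alpha^2+\alpha^2\alpha_s$\\ \hline
$\bar m_t=163.3$ GeV&1.574&1.463&$-0.714$&$-0.700$\\
$m_t=173.2$ GeV&1.904&1.503&$-0.802$&$-0.722$\\ \hline
difference&0.33&0.04&$-0.09$&$-0.02$
\end{tabular}
\caption{The $(t,b)$ contribution to the splitting, in MeV, for two definitions
of the top quark mass.}
\end{table}

We turn to the terms with two fermion loops. Here the definition of the top
mass matters only at higher order, and we use 163.3 GeV.
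Eqs.~(\ref{eps}) and (\ref{second}) give
$$\epsilon_1=14.887,\quad \sigma_1=12.132,\quad u_1=6.6656,\quad
\sigma_2=-260.0,\quad u_2=-202.1 .$$
We evaluate Eq.~(\ref{nf2}) with the trapezoidal rule in $\ln k$, at the points
$k=e^j$. The integrands are analytic for $|{\rm Im}\ln k|<\pi/2$ and decay
exponentially at both ends, so the rule converges exponentially as the step is
reduced. Table 3 shows the terms.

\begin{table}[ht]
\centering
\begin{tabular}{c|rr|rr}
$j$&$s^2kI_W^{(1)}$&$s^2kI_W^{(2)}$&$kI_H^{(1)}$&$kI_H^{(2)}$\\ \hline
$\le-4$&$-0.466$&34.7&$-2.092$&155.8\\
$-3$&$-0.567$&29.1&$-2.546$&130.5\\
$-2$&$-1.119$&43.2&$-5.113$&198.0\\
$-1$&$-1.494$&26.7&$-8.630$&250.7\\
0&0.868&$-127.5$&$-4.974$&48.1\\
1&0.681&$-26.7$&6.993&$-133.4$\\
2&0.044&0.7&6.027&90.0\\
3&0.001&0.1&2.599&97.2\\
4&0.000&0.0&0.959&44.2\\
5&0.000&0.0&0.343&13.2\\
$\ge6$&0.000&0.0&0.188&$-3.7$\\ \hline
sum&$-2.050$&$-20$&$-6.246$&891
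\end{tabular}
\caption{The two-loop and three-loop integrands at $k=e^jM_Z$, for $a=0$. The
first and last rows are summed over the indicated range.}
\end{table}

The first order columns test both the rule and the series. From
Eqs.~(\ref{massless}) and (\ref{series}) their integrals are $-2.071$ and
$-6.213$, so the rule is in error by 0.017 MeV and 0.006 MeV at two loops. The
three-loop integrands $\kappa^2I^{(2)}$ are about a tenth of $\kappa I^{(1)}$
or less, and we estimate the integration error there to be well below 0.01 MeV.
With $\alpha M_Z\kappa^2/\pi=1.560\times10^{-4}$ MeV we obtain
\begin{equation}
\delta\DW=-0.01\ {\rm MeV},\qquad \delta\DHi=+0.14\ {\rm MeV}.
\end{equation}
The wino correction is small because low and high momenta nearly cancel. For
the Higgsino this class is larger than the QCD correction.

\begin{table}[ht]
\centering
\begin{tabular}{l|rr}
&$\DW$&$\DHi$\\ \hline
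one loop&166.96&356.36\\
two loops, quarks and leptons&$-1.75$&$-1.17$\\
two loops, bosons (from Ref.~\cite{Yamada})&$-0.9\phantom0$&$-1.8\phantom0$\\ \hline
three loops, order $\alpha^2\alpha_s$&$-0.14$&$+0.09$\\
three loops, two fermion loops&$-0.01$&$+0.14$\\
sum of the three-loop terms&$-0.16$&$+0.22$
\end{tabular}
\caption{Contributions to the splittings in MeV, for $M\to\infty$ and
$\bar m_t=163.3$ GeV. The sum is taken before rounding.}
\end{table}

We collect the results in Table 4. The totals are about 164.2 MeV and 353.6
MeV. Their last digit is limited by the bosonic two-loop terms, which
Ref.~\cite{Yamada} quotes to one decimal and for a Higgs mass of 140 GeV. The
three-loop terms do not depend on the Higgs mass. The totals also omit the
masses of the light fermions, a two-loop effect which for the quarks is $+0.05$
MeV in the wino case \cite{MS}. Other multiplets follow from
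Eq.~(\ref{general}). For example, the singly and doubly charged states of a
$Y=0$ quintuplet move by $-0.16$ MeV and $-0.63$ MeV relative to the neutral
state.

The main decay of the charged wino has a width proportional to
$\DW^3(1-m_\pi^2/\DW^2)^{1/2}$. Hence $\delta\Gamma/\Gamma\simeq5.6\,
\delta\DW/\DW$, and the three-loop terms lengthen the lifetime by about 0.5\%.

The dependence on $M$ follows by weighting the rows of Table 3 with $\Omega$.
For $M=1.1$ TeV the fermionic two-loop term changes by less than 0.02 MeV for
the wino, so the limit $M\to\infty$ is accurate there. For the Higgsino it
changes by $-0.51$ MeV, and the term with two fermion loops changes by $-0.01$
MeV. The first of these is absent from the heavy-mass result of
Ref.~\cite{Yamada}, and it exceeds the three-loop correction. We have not
calculated its bosonic counterpart, which is needed to predict the splitting of
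a TeV Higgsino to 0.1 MeV.

\section{Conclusions}

We have calculated the three-loop corrections to the chargino--neutralino mass
difference of order $\alpha^2\alpha_s$, and those with two closed quark or
lepton loops, in the wino and Higgsino limits. Eqs.~(\ref{general}) and
(\ref{I}) give them for any mass, isospin and hypercharge. For a heavy
multiplet they amount to $-0.16$ MeV for the wino and $+0.22$ MeV for the
Higgsino. The QCD terms remove most of the dependence on the definition of the
top quark mass, which was the main uncertainty in the wino splitting.

The electroweak three-loop diagrams with at most one quark or lepton loop
remain unknown. They include top Yukawa corrections to Eq.~(\ref{est}), of
relative size a few times $G_Fm_t^2/(8\sqrt2\pi^2)\simeq0.003$. We therefore
expect them to be of order 0.1 MeV. This is an estimate and not a bound. If it
holds, the theoretical error on the splitting of a heavy wino is about one
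third of that of the two-loop prediction.

\end{document}
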